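# Abelian powers and abelian complexity of substitution words are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$, it is undecidable whether the fixed point of a primitive uniform morphism avoids abelian $k$-th powers, even over a fixed alphabet. This answers a question of Rao and Rosenfeld. It is also undecidable whether the abelian complexity of an automatic sequence is a regular sequence, and whether it equals a given regular sequence. We complement these results with positive ones. In particular, Turek's automaticity theorem for balanced Parry words holds for every balanced fixed point of a primitive morphism.

## 1. Introduction

Write $\Psi(w)$ for the Parikh vector of a word $w$, and $u\sim v$ if $\Psi(u)=\Psi(v)$. An *abelian $k$-th power* is a nonempty word $u_1\cdots u_k$ with $u_1\sim\dots\sim u_k$. The *abelian complexity* $\rho_x(n)$ of an infinite word $x$ is the number of Parikh vectors of its factors of length $n$. The matrix of a morphism $h$ is defined by $\Psi(h(w))=M_h\Psi(w)$.

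Ordinary repetitions in fixed points of morphisms can be decided [MS], and the factor complexity of an automatic sequence is effectively regular [CRS]. Much work has gone into finding abelian analogues of these two facts.

**Abelian powers.** Dekking [De] and Carpi [Ca] gave sufficient conditions for abelian power-freeness. Currie and Rampersad [CR] gave a decision procedure when $\|M_h^{-1}\|<1$. Rao and Rosenfeld [RR] gave one for all primitive morphisms with no eigenvalue of modulus $1$. They asked whether the problem is decidable for every morphism [RR, end of Section 3]. It is not.

**Theorem 1.** *For every $k\ge2$ there is a finite alphabet $A$ for which the following problem is $\Pi^0_1$-complete, hence undecidable: given a primitive uniform morphism on $A$, prolongable on a letter, does its fixed point avoid abelian $k$-th powers?*

*This remains true for morphisms whose eigenvalues all have modulus greater than $1$, except for the eigenvalue $1$, whose Jordan blocks have size at most $2$.*

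Consequently, no computable function of the morphism bounds the length of a shortest abelian square. Also, if ZFC is consistent, some primitive uniform morphism has an abelian-square-free fixed point for which ZFC cannot prove this fact.

**Abelian complexity.** Call a word *balanced* if it is $c$-balanced for some $c$. Turek [Tu] proved that a finite automaton computes the abelian complexity of a balanced Parry word. Shallit [Sh] treated balanced automatic words with synchronized prefix Parikh vectors, and Couvreur et al. [C+] treated substitutions of Pisot type.

Madill and Rampersad [MR] asked whether the abelian complexity of every $b$-automatic word is $b$-regular, and a stronger statement was conjectured in [PRRV]. Allouche, Rampersad, Rigo, Shallit and Stipulanti [A+] recently found a counterexample. We show that there is no effective criterion for regularity, and no general way to verify guessed recurrences.

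**Theorem 2.** *There is a finite alphabet $\Gamma$ such that, for every base $b\ge2$, both of the following are undecidable for $b$-automatic words $y$ over $\Gamma$:*

1. *whether $\rho_y$ is $b$-regular;*
2. *whether $\rho_y$ equals a $b$-regular sequence given by a linear representation.*

The last theorem collects positive results.

**Theorem 3.** *Let $x$ be the fixed point of a prolongable non-erasing morphism $h$.*

*(a) If $h$ is primitive and $x$ is balanced, then the abelian complexity and the balance function of $x$ are automatic in the Dumont–Thomas numeration system of $h$.*

*(b) If $h$ is $b$-uniform and $M_h$ has no eigenvalue of modulus $1$, then $\rho_x$ is effectively $b$-regular.*

*(c) Abelian $k$-th-power-freeness of $x$ is decidable whenever every eigenvalue of $M_h$ of modulus $1$ is a root of unity whose Jordan blocks have size $1$.*

Part (a) needs neither a Parry nor a Pisot hypothesis. Part (b) was known for binary morphisms (see [BSW] and [A+, Section 1]). Part (c) shows that the Jordan block size $2$ in Theorem 1 is optimal.

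**Method.** We encode Diophantine equations by unipotent counter updates. This idea is familiar from knapsack problems in nilpotent and abelian-by-cyclic groups [KLZ, MT, Do]. The main difficulty is to run such a computation inside a fixed point while excluding every unintended abelian power. Dekking's principle is to control arithmetic progressions among Parikh vectors of prefixes. We obtain this control by building the images of letters from the lines of a projective plane.

**Conventions and standard facts.** Words are indexed from $0$, $x[i,j)=x_i\cdots x_{j-1}$, and $P_x(i)=\Psi(x[0,i))$. We use the following facts.

* **(F1)** The $b$-recognizable relations on $\mathbb N$ include addition and are effectively closed under first-order definitions [BHMV].
* **(F2)** If $R\subseteq\mathbb N^2$ is $b$-recognizable and $g(n)=\#\{i:(i,n)\in R\}$ is always finite, then $g$ is effectively $b$-regular [CRS].
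* **(F3)** Regular sequences are closed under differences and under restriction to arithmetic progressions. A regular sequence with finitely many values is automatic. Replacing $b$ by a power of $b$ changes none of these notions, effectively [AS].

## 2. A counter machine

Fix a $\Sigma^0_1$-complete set $\mathcal H$ of positive integers.

Given vectors $w_0,\dots,w_s\in\mathbb Z^d$ and integer $d\times d$ matrices $U,V$, define a machine $\mathcal C_m$ for each $m\ge1$. Its configurations are pairs $(j,D)$ with $1\le j\le s+1$ and $D\in\mathbb Z^d$. It starts at $(1,w_0)$ and has two moves:

$$
\begin{aligned}
\text{loop:}&\quad (j,D)\to\bigl(j,\;V^m(UD+w_j)\bigr)\qquad(j\le s),\\
\text{advance:}&\quad (j,D)\to\bigl(\min(j+1,s+1),\;V^mUD\bigr).
\end{aligned}
$$

Let $\mathrm{Sol}_m$ be the set of $(n_1,\dots,n_s)\in\mathbb N^s$ such that the run

$$\text{loop}^{n_1}\,\text{advance}\,\cdots\,\text{loop}^{n_s}\,\text{advance}$$

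ends with $D=0$.

**Lemma 4.** *One can choose $d$, $s\ge3$, vectors $w_j\in\{-1,0,1\}^d$, and $0/1$ matrices $U,V$ with unit diagonal, so that for all $m\ge1$:*

1. *$m\in\mathcal H$ iff $\mathrm{Sol}_m\neq\emptyset$ iff $\mathcal C_m$ can reach a configuration with $D=0$;*
2. *$\mathrm{Sol}_m=\{(t,t):t\in\mathbb N\}\times \mathrm{Sol}'_m$ for some set $\mathrm{Sol}'_m$;*
3. *$Vw_0=w_0$ and $(V^mU-I)^2=0$, and every coordinate is nonzero in some $w_j$ with $j\ge1$.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], $\mathcal H$ is the set of parameters $m$ for which a fixed polynomial equation has a solution in $\mathbb N$. Put $T(n)=n^2+n$. Introduce unknowns for intermediate values and for copies of unknowns, and use

$$T(a+b)=T(a)+T(b)+2ab,\qquad 2m=m\,T(1).$$

This gives an equisolvable system in unknowns $n_1,\dots,n_s$ whose equations have the forms

$$\varepsilon_0+\sum_{i\ge1}\varepsilon_in_i=0\quad(\varepsilon_i\in\{-1,0,1\}),\qquad n_l=T(n_i),\qquad n_l=m\,T(n_i).$$

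Each equation involves an unknown. By adding further unknowns, we arrange that $n_1,n_2$ occur only in the equation $n_1=n_2$. We also arrange that the system contains $n_i=n_{i+1}$ whenever it contains $T(n_i)$.

Give each linear equation one coordinate, in which $w_i$ has entry $\varepsilon_i$ for $0\le i\le s$. Its final value is the left side of the equation.

Give each nonlinear equation two coordinates $X,Y$. The $X$-entry is $1$ in $w_i$ and $-1$ in $w_{i+1}$. The $Y$-entry is $-1$ in $w_l$. All other entries in these coordinates are zero. For an equation $n_l=T(n_i)$, let $U$ add $X$ to $Y$. For an equation $n_l=mT(n_i)$, let $V$ add $X$ to $Y$. Otherwise both matrices act as the identity.

The final value of $X$ is $n_i-n_{i+1}$. If $n_i=n_{i+1}=n$, the values of $X$ along the run sum to

$$(1+\dots+n)+n+\bigl((n-1)+\dots+1\bigr)=T(n),$$

where the middle term comes from the advance between the two loops. So the final value of $Y$ is $T(n)-n_l$ or $mT(n)-n_l$, respectively. Hence $\mathrm{Sol}_m$ is exactly the solution set of the system.

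An advance preserves both $D=0$ and $D\ne0$, which gives the second equivalence in (1). Properties (2) and (3) hold by construction. ∎

These data are fixed for the rest of the paper.

## 3. Morphisms from a projective plane

### Construction

Fix $k\ge2$. Let $S$ be the set of *special* letters

$$a_1,\dots,a_{s+1},\quad z_1,\dots,z_{s+1},\quad c_1,\dots,c_d,\quad o_1,o_2,o_3,\quad \omega_0,\omega_1 .$$

Take a projective plane of sufficiently large prime order $q$, with point set $B$, and identify $S$ with a subset of $B$. The other points are *ordinary*. In Sections 3 and 4, implied constants depend on $d,s,k$, but not on $q$.

The incidence graph of the plane is regular and bipartite. So there is a bijection $a\mapsto\ell_a$ from points to lines with $a\in\ell_a$.

Put $A=B\cup\{c'_1,\dots,c'_d\}$, and let a bar denote the coding $A\to B$ that erases primes. For $\varepsilon\in\{0,1\}^d$, let $E(\varepsilon)$ be the word $c_1\cdots c_d$ with $c_i$ primed exactly when $\varepsilon_i=1$. Write $w_j=w_j^+-w_j^-$ with $w_j^\pm\in\{0,1\}^d$, and set

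$$\mathrm{seed}=\omega_1\,\bigl(a_1E(w_0^-)\bigr)^{k-1}\,a_1E(w_0^+)\,z_1 .$$

Thus $\overline{\mathrm{seed}}=\omega_1W^kz_1$, where $W=a_1c_1\cdots c_d$.

For $a\in B$, form a word $\mathrm{body}(a)$ by arranging the points of $\ell_a$, once each, together with one contiguous copy of the seed. We require that it begin and end with three ordinary letters. We also require that any two of its special pieces (the seed and the special points of $\ell_a$) be separated by an ordinary letter. This is possible for large $q$. Put $\mathrm{body}(c_i')=\mathrm{body}(c_i)$.

The *colour* $\chi(a)$ is $1$ for $a\in\{\omega_1,z_1,\dots,z_{s+1}\}$ and $0$ for every other letter. Define two morphisms $h\in\{\sigma,\tau\}$ on $A$ by

$$h(a)=\mathrm{head}_h(a)\;\mathrm{body}(a)\;\omega_{\chi(a)},$$

with the following heads. Here $\mathbf e_i$ is the $i$-th unit vector.

| letter | head for $\sigma$ | head for $\tau$ |
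|---|---|---|
| $a_j$, $j\le s$ | $a_{j+1}E(w_j^-)z_{j+1}a_j$ | $a_jE(0)o_2o_3$ |
| $z_j$, $j\le s$ | $z_{j+1}E(w_j^+)a_{j+1}z_j$ | $z_jE(0)o_2o_3$ |
| $a\in\{a_{s+1},z_{s+1}\}$ | $aE(0)o_2o_3$ | $aE(0)o_2o_3$ |
| $c_i'$ | $o_1E(U\mathbf e_i)o_2o_3$ | $o_1E(V\mathbf e_i)o_2o_3$ |
| any other | $o_1E(0)o_2o_3$ | $o_1E(0)o_2o_3$ |

Each head has $d+3$ letters, which remain distinct after erasing primes. Both morphisms are uniform of the same length $K=q+O(1)$. Each induces a morphism $\bar h$ on $B$ with $\bar h(\bar a)=\overline{h(a)}$.

Identify $\mathbb Z^d$ with the lattice $N\subset\mathbb Z^A$ having basis $\Psi(c_i')-\Psi(c_i)$. By construction,

$$M_\sigma|_N=U,\qquad M_\tau|_N=V. \tag{1}$$

Write $M_{\bar h}=Q+R$, where column $a$ of $Q$ is the indicator vector of $\ell_a$. The columns of $R$ are supported on $S$, have norm $O(1)$, and are the same for all ordinary letters. Let $\Sigma v$ denote the sum of the coordinates of $v\in\mathbb C^B$. Since two distinct lines meet in exactly one point,

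$$Q^{\mathsf T}Qv=qv+(\Sigma v)\mathbf 1,\qquad \|Rv\|_1=O\bigl(|\Sigma v|+\|v\|_\infty\bigr). \tag{2}$$

In particular, for every $a\in B$,

$$\sum_{p\in\ell_a}(M_{\bar h}v)_p=q\,v_a+O\bigl(|\Sigma v|+\|v\|_\infty\bigr). \tag{3}$$

### Desubstituting abelian powers

**Lemma 5.** *Every abelian square in $\bar h(a)$ lies inside the factor $W^k$ of the seed, and its period is a multiple of $|W|$.*

*Proof.* An ordinary letter occurs at most once in $\bar h(a)$, so an abelian square contains only special letters. It therefore lies within the head, within one special piece of the body, or within the last letter. Only the seed has repeated letters, and $\omega_1,z_1$ occur once in it. So the square lies in $W^k$.

The letters of $W$ are distinct. If the period were $r\not\equiv0\pmod{|W|}$, the letters with the larger multiplicity in each half would form a nonempty proper cyclic arc of $W$. The two arcs would have different starting points, so they would differ. ∎

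**Lemma 6.** *Let $x\in B^{\mathbb N}$ and $y=\bar h(x)$. Suppose the positions $i_0<\dots<i_k$ delimit an abelian $k$-th power in $y$. Then there are $j_0,\dots,j_k$ such that the vectors $P_x(j_t)$ form an arithmetic progression, $0\le j_1-j_0<i_1-i_0$, and one of the following holds.*

* **(P)** *$i_t=Kj_t+r$ for a common $r\in[0,K)$, and the length-$r$ prefixes of the words $\bar h(x_{j_t})$ are abelian equivalent.*
* **(L)** *$i_t=Kj_t-r$ for a common $r>0$, and the letters $x_{j_t-1}$ all have the same colour.*
* **(S)** *The letters $x_{j_t}$ are all equal, and the offsets $i_t-Kj_t$ are the $k+1$ boundaries of the copies of $W$ in the seed, in increasing or decreasing order.*

*Proof.* Write $i_t=Kj_t+r_t$ with $0\le r_t<K$. Call the index $t$ *deep* if $d+6\le r_t\le K-4$. This means that the length-$r_t$ prefix of $\bar h(x_{j_t})$ contains the first three letters of the body and none of its last three. Let $\pi_t$ be the Parikh vector of this prefix.

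*Case 1: some index is deep.* Take three consecutive indices including a deep one, and temporarily call them $0,1,2$. With $(\lambda_0,\lambda_1,\lambda_2)=(1,-2,1)$, put

$$v=\sum\lambda_tP_x(j_t),\qquad e=\sum\lambda_t\pi_t .$$

Then

$$M_{\bar h}v+e=0. \tag{4}$$

Summing all coordinates gives $|\Sigma v|<2$. The sum of $e$ over any line has absolute value at most $2K$. So (3) gives $q\|v\|_\infty\le2K+O(1+\|v\|_\infty)$, and hence $\|v\|_\infty=O(1)$.

If $a$ is none of $x_{j_0},x_{j_1},x_{j_2}$, then $\ell_a$ meets each of their lines in one point. The sum of $e$ over $\ell_a$ is then $O(1)$, so (3) gives $qv_a=O(1)$. Thus $v_a=0$.

Now let $a=x_{j_t}$ for a deep index $t$. At most two other lines are involved. Choose a point $p$ among the first three letters of $\mathrm{body}(a)$, and a point $p'$ among its last three, both lying on none of those other lines. These points are ordinary, so (4) gives

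$$e_p=-v_a=e_{p'}.$$

But $e_p-e_{p'}$ is the sum of $\lambda_t$ over those $t$ for which $x_{j_t}=a$ and the prefix contains $p$ but not $p'$. This set of indices is nonempty. The only nonempty subfamily of $(1,-2,1)$ with sum zero is the whole family. Therefore all three letters equal $a$, and $e_{p'}=0$. It follows that $v=0$ and $e=0$.

Thus the three offsets are equal, or they delimit an abelian square in $\bar h(a)$. By Lemma 5, all three indices are deep in either case, so the argument propagates to every consecutive triple. All the letters $x_{j_t}$ are therefore equal, and both $P_x(j_t)$ and $r_t$ form arithmetic progressions.

If $r_t$ is constant, we have (P). Otherwise all $k+1$ offsets lie in the span of $W^k$, and their common difference is a nonzero multiple of $|W|$. This is (S).

*Case 2: no index is deep.* Choose $j_t$ anew so that $i_t=Kj_t+\delta_t$ with $-3\le\delta_t\le d+5$. Redefine

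$$\pi_t=P_y(i_t)-M_{\bar h}P_x(j_t).$$

For each consecutive triple, (4) now holds with $\|e\|_1=O(1)$. Summing coordinates gives $\Sigma v=0$, and then (3) gives $v=0$. So both $P_x(j_t)$ and $\pi_t$ form arithmetic progressions.

If $\delta_t\ge0$, then $\pi_t$ is a $0/1$ vector vanishing at $\omega_0$ and $\omega_1$. If $\delta_t<0$, then $-\pi_t$ is a $0/1$ vector containing exactly one of these two letters, namely $\omega_{\chi(x_{j_t-1})}$.

An arithmetic progression with at least three terms and at most two values is constant. Apply this first to the sum of the $\omega_0$- and $\omega_1$-coordinates: the $\delta_t$ are all nonnegative or all negative. Then apply it to each coordinate: $\pi_t$ is constant. This gives (P) or (L).

Finally, $i_1-i_0$ equals $K(j_1-j_0)$ or $K(j_1-j_0)\pm|W|$. Since $K>|W|+1$, we get $0\le j_1-j_0<i_1-i_0$. ∎

## 4. Proof of Theorem 1

Let $\varphi_m=\tau^m\circ\sigma$. It is uniform, computable from $m$, and prolongable on $o_1$. Its alphabet $A$ does not depend on $m$.

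**Primitivity.** The digraph on $B$ with edges $a\to p$ for $p\in\ell_a$ has all in-degrees and out-degrees equal to $q+1$. It is weakly connected, since any two points lie on a line. Hence it is strongly connected.

By Lemma 4(3), each $c_i'$ occurs in some $\sigma(a_j)$ or $\sigma(z_j)$, so $M_\sigma$ is irreducible. Every letter occurs in its own image under both $\sigma$ and $\tau$. Thus $M_\sigma$ is primitive and $M_{\varphi_m}\ge M_\sigma$ entrywise. So $\varphi_m$ is primitive.

**Spectrum.** On $N$, the matrix $M_{\varphi_m}$ acts as $V^mU$, and $(V^mU-I)^2=0$. On the quotient by $N$, it acts as $M_{\bar\tau}^mM_{\bar\sigma}$, which multiplies $\Sigma v$ by $K^{m+1}$. On the invariant hyperplane $\Sigma v=0$, (2) gives

$$\|M_{\bar h}v\|_2\ge(\sqrt q-O(1))\|v\|_2\ge2\|v\|_2 .$$

So all eigenvalues on the quotient have modulus greater than $1$, as required.

**Simulation.** Let $x^{(0)}$ be the fixed point of $\varphi_m$ beginning with $o_1$. For $1\le l\le m+1$, put $x^{(l)}=\tau^{l-1}\sigma(x^{(0)})$. Then $x^{(m+1)}=x^{(0)}$. We regard these as a cycle of $m+1$ words, each the image of its predecessor under $\sigma$ or $\tau$.

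A *candidate* in one of these words is a tuple $i_0<\dots<i_k$ that delimits an abelian $k$-th power after primes are erased. It has *type* $(j,D)$ if:

1. the letters at $i_0,\dots,i_k$ are $a_j,\dots,a_j,z_j$;
2. $i_0\ge1$, and the letters just before these positions do not all have the same colour;
3. the first $k-1$ blocks have a common Parikh vector, and that of the last block exceeds it by $D\in N$.

Each copy of the seed gives a *seed candidate*, of type $(1,w_0)$.

Let $(i_t)$ have type $(j,D)$, and let $h$ be the next morphism in the cycle. The *children* of $(i_t)$ are the tuples $(Ki_t+r)$, where $0\le r<K$ and the length-$r$ prefixes of $\bar h(a_j)$ and $\bar h(z_j)$ are abelian equivalent. They are candidates in the next word.

We determine the possible $r$. For $r\ge d+5$, the prefix of $\bar h(a_j)$ contains two ordinary points of $\ell_{a_j}$, and these cannot both occur in $\bar h(z_j)$. For $r\in\{d+3,d+4\}$, the special letters of the two prefixes are those of the two heads, which are inequivalent. Inspecting the heads leaves only $r=0$, together with $r=d+2$ when $h=\sigma$ and $j\le s$. The children have these types:

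| morphism and offset | type of the child |
|---|---|
| $\sigma$, $r=0$ | $(\min(j+1,s+1),\,UD)$ |
| $\sigma$, $r=d+2$, $j\le s$ | $(j,\,UD+w_j)$ |
| $\tau$, $r=0$ | $(j,\,VD)$ |

Condition 1 is read off from the heads. For condition 2 with $r=0$, note that the last letter of $h(a)$ has the colour of $a$. With $r=d+2$, the preceding letters are $z_{j+1},\dots,z_{j+1},a_{j+1}$. For condition 3, each new block is the image of an old block, with one length-$r$ prefix removed and another appended. These two prefixes are equal except for the last block. There their Parikh vectors differ by $w_j^+-w_j^-=w_j$ when $r=d+2$. Now apply (1).

*Every candidate is a seed candidate or a descendant of one.* We prove this by induction on the period, simultaneously for all words in the cycle. Apply Lemma 6. If $j_0=j_1$, only (S) with increasing offsets is possible, and we have a seed candidate. Otherwise $(j_t)$ is a candidate of smaller period in the preceding word, so by induction it has a type. Condition 1 rules out (S), and condition 2 rules out (L). Thus (P) holds, and our candidate is a child of $(j_t)$.

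Since $Vw_0=w_0$, a seed candidate in any $x^{(l)}$ with $1\le l\le m+1$ arrives in $x^{(m+1)}=x^{(0)}$ with type $(1,w_0)$. By the table, each further trip around the cycle performs one move of $\mathcal C_m$, and every move is available. So the types of candidates in $x^{(0)}$ are exactly the reachable configurations of $\mathcal C_m$.

The abelian $k$-th powers of $x^{(0)}$ are exactly its candidates with $D=0$. By Lemma 4,

$$x^{(0)}\text{ contains an abelian $k$-th power}\iff m\in\mathcal H .$$

Containing an abelian $k$-th power is a recursively enumerable property, so avoidance is $\Pi^0_1$-complete. ∎

## 5. Ancestors and automata: proof of Theorem 3

Let $x=h(x)$ be as in Theorem 3, and write $M=M_h$. Every position has a unique expression

$$i=|h(x[0,j))|+r,\qquad 0\le r<|h(x_j)| .$$

Call $j$ its *parent* and $r$ its *digit*. Write $i^{(l)}$ for the $l$-th ancestor of $i$; it is $0$ for large $l$. The digits of the ancestors form the Dumont–Thomas representation of $i$ [DT]. For a $b$-uniform morphism, this is the base-$b$ expansion. We read representations from the most significant digit, allowing leading zeros.

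Fix integers $\lambda_t$. For a tuple of positions $(i_t)$, put

$$D_l=\sum_t\lambda_tP_x\bigl(i_t^{(l)}\bigr).$$

Then $D_l=0$ for large $l$, and

$$D_l=MD_{l+1}+e_l. \tag{5}$$

Here $e_l$ belongs to a computable finite set. It is determined by the letters at the positions $i_t^{(l+1)}$ and the digits of the $i_t^{(l)}$.

**Lemma 7.** *Given a bound $C$ and a vector $\zeta$, one can construct a finite automaton recognizing the tuples with $D_0=\zeta$ and $\|D_l\|\le C$ for all $l$.*

*Proof.* Store the letters at the current ancestors and the vector $D_l$. Update by (5). Reject if a digit is invalid or the bound is exceeded. ∎

**Proof of (a).** Let $f$ be the letter frequency vector, so that $Mf=\beta f$ with $\beta>1$. Balance gives $P_x(i)=if+O(1)$.

Use the positions $(i+n,i,n)$ with coefficients $(1,-1,-1)$. Then $D_0$ is Turek's *relative Parikh vector* of $x[i,i+n)$. Let $\epsilon_l$ be the coordinate sum of $D_l$. We have $D_l=\epsilon_lf+O(1)$, so (5) gives

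$$\epsilon_l=\beta\epsilon_{l+1}+O(1).$$

Since $\epsilon_0=0$ and $\beta>1$, all $\epsilon_l$ are uniformly bounded. Hence so are all $D_l$.

There are finitely many relative Parikh vectors $\zeta$. Each has coordinate sum zero, so $D_0=\zeta$ forces a triple to have the form $(i+n,i,n)$. By Lemma 7 and projection, the set of lengths $n$ at which $\zeta$ occurs is recognized by an automaton. The abelian complexity is the number of vectors occurring at length $n$. The balance function is their diameter in the maximum norm. Both are therefore automatic. ∎

**Proof of (b).** Suppose $D_0=0$. As in [RR], split the space into its contracting and expanding parts. On these parts, respectively,

$$D_l=\sum_{r\ge0}M^re_{l+r},\qquad D_l=-\sum_{r=1}^{l}M^{-r}e_{l-r}.$$

Both sums have computable uniform bounds. By Lemma 7 with coefficients $(1,-1,-1,1)$, the relation $x[i,j)\sim x[i',j')$ is effectively $b$-recognizable. Now count the first occurrence of each abelian class, using (F1) and (F2). ∎

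**Proof of (c).** For a computable $p\ge1$, the space $\mathbb Q^A$ splits as

$$\ker(M^p-I)\oplus\operatorname{im}(M^p-I),$$

and $M$ has no eigenvalue of modulus $1$ on the second summand.

An abelian $k$-th power is a tuple $i_0<\dots<i_k$ for which the $k-1$ second differences of $P_x(i_t)$ vanish. As in (b), an automaton checks that their components in the second summand vanish, because these components stay bounded and lie in a fixed lattice. Let the automaton also check the order of the positions, and guess and verify the level $l$ modulo $p$.

On the first summand, each second difference equals $\sum_lM^{l\bmod p}e_l$. This is a linear function of the numbers of times the transitions are used. By Parikh's theorem [Pa], the vectors of these numbers over all accepting runs form an effectively semilinear set. So simultaneous vanishing is decidable. ∎

## 6. Proof of Theorem 2

Fix $b$. From $m$ we shall compute a $b$-automatic word $y$ and a linear representation of a $b$-regular sequence $g$ such that

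$$m\notin\mathcal H\ \Rightarrow\ \rho_y=g,\qquad\qquad m\in\mathcal H\ \Rightarrow\ \rho_y\text{ is not $b$-regular}. \tag{6}$$

The alphabet will not depend on $m$ or $b$. This proves both parts of the theorem. The letters and the constant $K$ below are independent of those in Sections 3 and 4.

### Step 1: a word listing the runs

Take the *active* letters $a_0,\dots,a_s$, $f^+$, $f^-$ and $c_1^\pm,\dots,c_d^\pm$. For $D\in\mathbb Z^d$, let $[D]$ be the word consisting of $|D_i|$ copies of $c_i^{\operatorname{sign}D_i}$ for $i=1,\dots,d$. Define

$$
\begin{aligned}
\theta(a_0)&=a_0\,[w_0]\,a_1\,[-w_0],\\
\theta(a_j)&=a_{j+1}\,[V^mw_j]\,a_j\,[-V^mw_j]\qquad(1\le j\le s),\\
\theta(c_i^\pm)&=[\pm V^mU\mathbf e_i],
\end{aligned}
$$

where $a_{s+1}$ abbreviates the word $f^-f^+$. Let $\theta$ erase $f^+$ and $f^-$.

Let $L=\max_a|\theta(a)|$, and let $K>26L$ be a power of $b$. Add *inert* letters $0$ and $\langle a,\kappa\rangle$, for each active $a$ and $1\le\kappa\le5$. Define a $K$-uniform morphism by

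$$\psi(a)=\theta(a)\langle a,1\rangle\cdots\langle a,5\rangle\,0^{K-5-|\theta(a)|}\quad(a\text{ active}),\qquad \psi(c)=c^K\quad(c\text{ inert}).$$

Let $u$ be its fixed point beginning with $a_0$. The letter $a_0$ occurs only at position $0$. Let $v$ be $u$ with this letter replaced by $f^+$.

Let $\pi$ be the coding that swaps $c_i^+\leftrightarrow c_i^-$ and $f^+\leftrightarrow f^-$ and fixes the other letters. Put

$$Z=\{t\ge1: v[0,t)\sim\pi(v[0,t))\}.$$

**Lemma 8.** *Every element of $Z$ is congruent to $1$ modulo $K$. If $m\notin\mathcal H$, then $Z$ is empty. If $m\in\mathcal H$, then $Z$ is not $K$-recognizable.*

*Proof.* Put $F(w)=(|w|_{c_i^+}-|w|_{c_i^-})_i$. Then $F(\psi(w))=V^mUF(w)$. Let $r_0$ be the position of $a_1$ in $\theta(a_0)$. For $j\ge1$, let $r_j$ be the position of $a_j$ in $\theta(a_j)$. All $r_j$ are nonzero.

Attach the configuration $(j,F(u[0,i)))$ to an occurrence of $a_j$, $j\ge1$, at position $i$. All these occurrences descend from the one at $r_0$, whose configuration is $(1,w_0)$. Passing from $i$ to $Ki+r_j$ performs a loop, and passing to $Ki$ performs an advance.

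So $f^+$ occurs in $u$ exactly at the positions $t$ with base-$K$ expansion

$$r_0\;r_1^{n_1}0\;r_2^{n_2}0\cdots r_{s-1}^{n_{s-1}}0\;r_s^{n_s}1, \tag{7}$$

and there $F(u[0,t))=0$ iff $(n_1,\dots,n_s)\in\mathrm{Sol}_m$.

In $u$, the letters $f^\pm$ occur only in pairs $f^-f^+$. Hence a nonempty prefix of $v$ has equally many $f^+$ and $f^-$ iff it ends in $f^-$. Therefore $Z$ consists of the numbers (7) coming from $\mathrm{Sol}_m$.

If $\mathrm{Sol}_m$ is nonempty, fix $n_3,\dots,n_s$ from a solution. By Lemma 4(2), the remaining condition on (7) is $n_1=n_2$, which defines a nonregular language. ∎

The purpose of the inert letters is to force the next lemma.

**Lemma 9.** *The relation $v[i,j)\sim v[i',j')$ is effectively $K$-recognizable.*

*Proof.* Apply Section 5 to $u$, with four positions $i_t$ and coefficients $(1,-1,-1,1)$. Equivalence in $v$ says that $D_0$ is one of $0$ and $\pm(\Psi(a_0)-\Psi(f^+))$, the choice depending on which intervals contain position $0$. By Lemma 7, it suffices to bound all $D_l$ effectively whenever $D_0$ vanishes on the inert letters.

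Choose $\kappa\le5$ such that none of the four letters $u_{i_t}$ has the form $\langle a,\kappa\rangle$. Call an occurrence of $\langle a,\kappa\rangle$ *new* if its parent carries the letter $a$. For active $a$, define

$$\Delta_l(a)=\sum_t\lambda_t\,\#\{\text{new occurrences of }\langle a,\kappa\rangle\text{ before }i_t^{(l)}\}.$$

The occurrences of $\langle a,\kappa\rangle$ are partitioned into blocks $[pK^l,(p+1)K^l)$, where $p$ is new and $l\ge0$. No $i_t$ lies in such a block. Since $D_0$ vanishes on these letters,

$$\sum_{l\ge0}K^l\Delta_l=0. \tag{8}$$

Let $D'_l$ be the restriction of $D_l$ to the active letters. In the $\ell^1$ norm,

$$\|\Delta_l-D'_{l+1}\|\le4,\qquad \|D'_l\|\le L\|D'_{l+1}\|+4L .$$

Consequently $\|\Delta_{l-1}\|\le L\|\Delta_l\|+12L$.

Suppose $l$ is the largest index with $\Delta_l\neq0$. Then $\|\Delta_{l-r}\|\le(13L)^r\|\Delta_l\|$ for $0\le r\le l$. Since $13L/K<1/2$, the lower terms of (8) cannot cancel the top term. This is a contradiction.

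Thus every $\Delta_l$ is zero, and $\|D'_l\|\le8L$ for all $l$. For an inert letter $c$, (5) now gives

$$D_l(c)=KD_{l+1}(c)+O(LK),$$

with an absolute implied constant. Since $D_0(c)=0$, these coordinates are effectively bounded too. ∎

### Step 2: the word $y$

Add four letters $\gamma,\delta,\sharp,\flat$, and let $\pi$ also swap $\gamma\leftrightarrow\delta$ and $\sharp\leftrightarrow\flat$. Put

$$X=\gamma v_0\gamma v_1\gamma v_2\cdots .$$

Set $y_0=\flat$. Fill each zone $[K^r,K^{r+1})$, $r\ge0$, as follows.

| $r \bmod 4$ | contents of the zone |
|---|---|
| $0$ | only $\delta$ |
| $1$ | a prefix of $X$, then one $\sharp$ |
| $2$ | only $\gamma$ |
| $3$ | a prefix of $\pi(X)$, then one $\flat$ |

By (F1), $y$ is effectively $K$-automatic.

The delimiters $\sharp,\flat$ cut $y$ into *chambers*. A *positive* chamber is a power of $\delta$ followed by a prefix of $X$. A *negative* chamber is a power of $\gamma$ followed by a prefix of $\pi(X)$. The *centre* of a chamber is the point where that prefix begins. It is a multiple of $K$.

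Consider intervals $I=[p,p+\ell)$ and $I'=[p',p'+\ell)$ with $p+\ell\le p'$. Call the pair *parallel* if one of the following holds:

* both words $y[I],y[I']$ have the form $(\text{factor of }X)\,\sharp\,\gamma^*$;
* both have the form $(\text{factor of }\pi(X))\,\flat\,\delta^*$;
* the intervals lie in chambers of the same sign.

Call the pair *crossed* if the intervals lie in chambers of opposite signs.

*If $y[I]\sim y[I']$, the pair is parallel or crossed.* Indeed, $I'\subseteq[p',2p')$. So if $y[I']$ contains $\sharp$, it stays within the zone of that $\sharp$ and the next zone. It then has the first form above and contains no $\delta$. Hence $y[I]$ also contains $\sharp$ and no $\delta$, which forces the same form. The case of $\flat$ is symmetric. If there is no delimiter, each interval lies in a chamber.

For a parallel pair, equivalence means that the numbers of $\gamma$ and of $\delta$ agree and that the two underlying factors of $v$ are equivalent. These numbers, and the endpoints of these factors, are first-order definable from $p,p',\ell$. By Lemma 9, the set of equivalent parallel pairs is effectively recognizable.

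Call an equivalent crossed pair with $\ell\ge3$ *exceptional*. A factor of a chamber straddles the centre iff it contains both $\gamma$ and $\delta$. The remaining factors of length $\ell\ge3$ are $\delta^\ell$ and factors of $X$ in positive chambers, and their $\pi$-images in negative chambers. No two of these with opposite signs use the same set of letters. So an exceptional pair consists, in some order, of

$$\delta^{\alpha}X[0,e)\quad\text{and}\quad\gamma^{\alpha'}\pi(X[0,e')),\qquad \alpha,\alpha',e,e'\ge1 .$$

Counting letters gives

$$\alpha=\lceil e'/2\rceil,\qquad \alpha'=\lceil e/2\rceil,\qquad \lfloor e/2\rfloor=\lfloor e'/2\rfloor=:t,$$

and $v[0,t)\sim\pi(v[0,t))$. If $t=0$, then $\ell=2$. Hence every exceptional pair satisfies

$$t\in Z,\qquad \alpha,\alpha'\in\{t,t+1\},\qquad \ell=t+\alpha+\alpha',\qquad p'-p\equiv0,\pm1\pmod K. \tag{9}$$

### Step 3: counting abelian classes

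For $i<i'$ and $n\ge0$, put

$$\ell=\min(n,i'-i),\qquad I=[i,i+\ell),\qquad I'=[i'+n-\ell,i'+n).$$

Cancelling the overlap shows that $y[i,i+n)\sim y[i',i'+n)$ iff $y[I]\sim y[I']$.

Let $\mathcal E(i,i',n)$ say that this equivalence holds and that the pair $(I,I')$ is parallel or has $\ell\le2$. Then $\mathcal E$ is effectively recognizable. It is exactly abelian equivalence with the exceptional pairs removed. Define

$$g(n)=\#\{i':\text{there is no }i<i'\text{ with }\mathcal E(i,i',n)\}.$$

Disjoint occurrences of the same word never form an exceptional pair, so $g(n)$ is finite. By (F2), $g$ is effectively $K$-regular.

If $m\notin\mathcal H$, then $Z$ is empty. There are no exceptional pairs, and $\rho_y=g$.

Now let $m\in\mathcal H$, and take $n=3t$ with $t\equiv1\pmod K$. Suppose $(i,i',n)$ yields an exceptional pair. If $\ell<n$, then $p'-p=n\equiv3\pmod K$, contrary to (9). So $\ell=3t$. Then (9) forces $t\in Z$, and the two factors are

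$$Y=\delta^tX[0,2t)\quad\text{and}\quad\pi(Y).$$

In particular, $g(3t)=\rho_y(3t)$ when $t\notin Z$.

When $t\in Z$, both $Y$ and $\pi(Y)$ occur in $y$, and they are equivalent. Any factor equivalent to them contains $\gamma$ and $\delta$ but no delimiter. It therefore straddles a centre and equals $Y$ or $\pi(Y)$. Among occurrences of these two words, $\mathcal E$ relates exactly the occurrences of the same word. So $g$ counts this abelian class twice and every other class once.

We have proved that

$$g(3t)-\rho_y(3t)=\mathbf 1_Z(t)\qquad\text{for all }t\equiv1\pmod K .$$

If $\rho_y$ were $K$-regular, (F3) would make $Z$ recognizable, contradicting Lemma 8. Since $K$ is a power of $b$, this proves (6) and Theorem 2. ∎

## 7. Remaining questions

The alphabets in Theorems 1 and 2 are fixed but large, and we do not determine the least sizes that give undecidability. The words in Theorem 2 are not uniformly recurrent. For abelian power-freeness, Theorems 1 and 3(c) leave open the case in which the eigenvalues of modulus $1$ are semisimple but are not all roots of unity.

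## References

[A+] J.-P. Allouche, N. Rampersad, M. Rigo, J. Shallit, M. Stipulanti, *An example of an automatic sequence with non-regular abelian complexity*, arXiv:2610.03837.

[AS] J.-P. Allouche, J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.

[BHMV] V. Bruyère, G. Hansel, C. Michaux, R. Villemaire, *Logic and $p$-recognizable sets of integers*, Bull. Belg. Math. Soc. 1 (1994).

[BSW] F. Blanchet-Sadri, D. Seita, D. Wise, *Computing abelian complexity of binary uniform morphic words*, Theoret. Comput. Sci. 640 (2016).

[Ca] A. Carpi, *On abelian power-free morphisms*, Internat. J. Algebra Comput. 3 (1993).

[C+] J.-M. Couvreur, M. Delacourt, N. Ollinger, P. Popoli, J. Shallit, M. Stipulanti, *Effective computation of generalized abelian complexity for Pisot type substitutive sequences*, arXiv:2504.13584.

[CR] J. Currie, N. Rampersad, *Fixed points avoiding Abelian $k$-powers*, arXiv:1106.1842.

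[CRS] É. Charlier, N. Rampersad, J. Shallit, *Enumeration and decidable properties of automatic sequences*, Internat. J. Found. Comput. Sci. 23 (2012).

[De] F. M. Dekking, *Strongly non-repetitive sequences and progression-free sets*, J. Combin. Theory Ser. A 27 (1979).

[Do] R. Dong, *Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups*, arXiv:2406.08480.

[DT] J.-M. Dumont, A. Thomas, *Systèmes de numération et fonctions fractales relatifs aux substitutions*, Theoret. Comput. Sci. 65 (1989).

[KLZ] D. König, M. Lohrey, G. Zetzsche, *Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups*, arXiv:1507.05145.

[Ma] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[MR] B. Madill, N. Rampersad, *The abelian complexity of the paperfolding word*, Discrete Math. 313 (2013).

[MS] F. Mignosi, P. Séébold, *If a D0L language is $k$-power free then it is circular*, ICALP 1993.

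[MT] A. Mishchenko, A. Treier, *Knapsack problem for nilpotent groups*, arXiv:1606.08584.

[Pa] R. Parikh, *On context-free languages*, J. ACM 13 (1966).

[PRRV] A. Parreau, M. Rigo, E. Rowland, É. Vandomme, *A new approach to the 2-regularity of the $\ell$-abelian complexity of 2-automatic sequences*, Electron. J. Combin. 22 (2015).

[RR] M. Rao, M. Rosenfeld, *Avoiding two consecutive blocks of same size and same sum over $\mathbb Z^2$*, arXiv:1511.05875.

[Sh] J. Shallit, *Abelian complexity and synchronization*, arXiv:2011.00453.

[Tu] O. Turek, *Abelian properties of Parry words*, arXiv:1406.1876.
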